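\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Rank 2 perturbations for general $\beta$: the positivity conjecture in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spiked models of rank 1 are governed by one-row zonal polynomials, and they extend to every Dyson index $\beta>0$. For higher rank, the existence of the $\beta$-sum and the $\beta$-product of two given spectra is tied to a conjecture going back to Stanley: the structure constants of the Jack and Macdonald polynomials should be non-negative. In this paper we prove the conjecture in dimension three for all values of the parameters. This is the first dimension in which the problem does not reduce to rank 1. More precisely, if $\lambda$ has at most three rows or at most three columns, then for all $0<q,t<1$ the coefficient of $P_\lambda$ in $P_\mu P_\nu$ is strictly positive when the classical Littlewood--Richardson number is non-zero, and vanishes otherwise. The conjecture in higher dimensions is not settled here.
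\end{abstract}

\section{Introduction}

The eigenvalue density of a real Wishart matrix contains the integral $\int_{O(N)}e^{\mathrm{tr}(XgYg^T)}dg$. Mo \cite{Mo} reduced it to a single contour integral when $Y$ has rank 1. As Appendix A of \cite{Mo} explains, the reduction is possible because only one-row zonal polynomials contribute, and the complex and quaternionic cases behave in the same way. The rank 1 model in fact exists for every $\beta>0$ \cite{BV,F}.

One would like to do the same for perturbations of higher rank, that is, to define the spectra of $A+B$ and $AB$ for general $\beta$, given those of $A$ and $B$. The natural definition is to expand a product of two spherical functions in spherical functions \cite{GM}. The difficulty is to show that the result is a probability measure. All these expansions are limits of
\begin{equation}\label{eq:LR}
P_\mu(x;q,t)P_\nu(x;q,t)=\sum_\lambda f^\lambda_{\mu\nu}(q,t)P_\lambda(x;q,t),
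\end{equation}
where the $P_\lambda$ are the Macdonald polynomials in $N$ variables \cite{Mac}. With $t=q^{k}$ and $q\to1$, they become the Jack polynomials of parameter $\alpha=1/k=2/\beta$.

\begin{conjecture}[{\cite[Conjecture 2.1]{GM}}]\label{conj}
For $0<q,t<1$, all $f^\lambda_{\mu\nu}(q,t)$ are non-negative.
\end{conjecture}

For Jack polynomials this is implied by Conjecture 8.3 of Stanley \cite{St}. The closest earlier results are the following.
\begin{enumerate}
\item \emph{Special parameters.} Positivity holds for $q=t$, for $\beta=1,2,4$, and in the Hall--Littlewood case $q=0$. See the references in \cite{GM}.
\item \emph{Rank 1.} When $\nu$ has one row, positivity follows from the Pieri rule \cite{Mac}. This covers $N=2$.
\item \emph{Multiplicity one.} Let $c^\lambda_{\mu\nu}$ be the classical Littlewood--Richardson number. Naqvi \cite{Na} proved a product formula for $N=3$ when $c^\lambda_{\mu\nu}=1$. See \cite{Re} for recent progress on multiplicity one in general.
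\end{enumerate}
When $c^\lambda_{\mu\nu}>1$ the coefficients no longer factorize. The smallest example, $\mu=\nu=(2,1)$ and $\lambda=(3,2,1)$, is the subject of \cite{Mi}. The general alcove walk rule of Yip \cite{Y} does not make the sign apparent.

For $N=3$ every matrix is a rank 2 perturbation of a scalar, and the multiplicities are unbounded. Our goal is to settle this case completely.

\section{Statement of result}

\begin{theorem}\label{thm:main}
Let $\lambda$ have at most three rows or at most three columns. Then for all $\mu,\nu$ and all $0<q,t<1$,
\[
f^\lambda_{\mu\nu}(q,t)>0\ \text{ if }c^\lambda_{\mu\nu}\neq0,\qquad
f^\lambda_{\mu\nu}(q,t)=0\ \text{ if }c^\lambda_{\mu\nu}=0 .
\]
The same is true of the structure constants of the Jack polynomials for every $\alpha>0$. In particular, Conjecture \ref{conj} holds for $N=3$.
\end{theorem}

Let $\hat J_\kappa$ be the Jack polynomial in three variables with $\hat J_\kappa(1,1,1)=1$. Let $B_a(z)$ be the multivariate Bessel function with $B_a(0)=1$. For $\beta=1$ it is the $O(3)$ integral above.

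\begin{corollary}\label{cor:beta}
Let $\beta>0$. For $x,y\in(0,\infty)^3$ and $a,b\in\mathbb R^3$ there are compactly supported probability measures $\pi_{x,y}$ and $\pi'_{a,b}$ such that, for all $\kappa$ and $z$,
\[
\hat J_\kappa(x)\hat J_\kappa(y)=\int\hat J_\kappa(u)\,d\pi_{x,y}(u),\qquad
B_a(z)B_b(z)=\int B_c(z)\,d\pi'_{a,b}(c).
\]
\end{corollary}

\begin{remark}
Our result falls short of Conjecture \ref{conj} for $N\geq4$, because the reduction in Lemma \ref{le:reduce} is special to $N=3$. Nor do we address Stanley's stronger assertion, that the suitably normalized Jack structure constants are polynomials in $\alpha$ with non-negative coefficients.
\end{remark}

The proof is arranged as follows. In Section \ref{se:series} we write $f^\lambda_{\mu\nu}$ as a signed linear functional applied to a positive weight on a lattice simplex. We also derive a transformation formula for this sum. We then cut the simplex into line segments and show that each segment contributes a non-negative amount. For $t\geq q$ this follows from a monotonicity property of the weight (Section \ref{se:small}). For $t<q$ we apply the transformation first, and use the fact that all finite differences along the new segments have the right sign (Section \ref{se:large}). Section \ref{se:end} completes the proofs.

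Throughout, $q=e^{-2\hbar}$ and $t=q^k$ with $k>0$, and
\[
[x]=\frac{\sinh\hbar x}{\hbar},\qquad [x]_n=[x][x+1]\cdots[x+n-1],\qquad \rho(x)=\frac{[x-k]}{[x-1]}.
\]
The Jack case is $\hbar=0$, $[x]=x$, and is treated at the same time. We call a function \emph{rational} in $x$ if it is rational in $e^{\hbar x}$, or in $x$ when $\hbar=0$. A rational identity that holds at all large integers holds identically. Note that $\rho$ is positive on $(-\infty,0]\cup[k+1,\infty)$, and that
\begin{equation}\label{eq:sinh}
[x+u][x+v]-[x][x+u+v]=[u][v].
\end{equation}

\section{A series formula for the coefficients}\label{se:series}

\subsection{Polynomials in two variables}

For real $H$, define $p_H(Y)=\sum_np_{H,n}Y^n$ by $p_{H,0}=1$ and
\begin{equation}\label{eq:p}
\frac{p_{H,n+1}}{p_{H,n}}=\frac{[n+k][H-n]}{[n+1][H+k-1-n]}=\rho(-n)\rho(H+k-n).
\end{equation}
We only use coefficients with $n=0$ or $n<H+k$, so no denominator vanishes. For integers $H\geq0$ these are the Rogers polynomials:
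\[
P_{(H+j,j)}(x_1,x_2)=x_1^{H+j}x_2^j\,p_H(x_2/x_1).
\]
The Pieri rule reads
\begin{equation}\label{eq:three}
(1+Y)p_H=p_{H+1}+(1-\omega_H)Yp_{H-1},\qquad
\omega_H=\frac{[k][k-1]}{[H+k][H+k-1]}.
\end{equation}
Let $p^{(k')}_H$ be the same series with $k$ replaced by $k'$. Rogers' connection formula \cite[(7.6.14)]{GR} is
\begin{equation}\label{eq:rogers}
p_H^{(k')}=\sum_{i\geq0}\frac{[k'-k]_i\,[H-2i+1]_{2i}}{[1]_i\,[H-i+k']_i\,[H-2i+k+1]_i}\,Y^ip_{H-2i}.
\end{equation}
For integer $H\geq0$ the sum is over $i\leq H/2$. Both identities extend coefficientwise to real $H$ by rationality.

Let $h\geq-k$ be real and $m\geq0$ an integer. Modulo $Y^{m+1}$, every power series $s(Y)$ is a unique combination of the series $Y^jp_{h+2m-2j}$, $0\leq j\leq m$. Let $\Lambda_{h,m}(s)$ be the coefficient of the one with $j=m$. Then
\begin{equation}\label{eq:Lambda}
\Lambda_{h,0}(s)=s(0),\qquad \Lambda_{h,m}(Y^js)=\Lambda_{h,m-j}(s),\qquad
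\Lambda_{h,m}(p_{h+2m})=0\quad(m\geq1).
\end{equation}

\subsection{Reduction by symmetry}

In three variables we allow weakly decreasing integer vectors with negative entries. Put $\lambda^*=(-\lambda_3,-\lambda_2,-\lambda_1)$, so that $P_{\lambda^*}(x)=P_\lambda(x^{-1})$. We always assume $|\lambda|=|\mu|+|\nu|$.

By orthogonality on the torus \cite[VI.9--10]{Mac}, $f^\lambda_{\mu\nu}$ is a positive multiple of the integral of $P_\mu P_\nu P_\pi$ against the Macdonald weight, where $\pi=\lambda^*$. Its sign is therefore unchanged if we permute $\mu,\nu,\pi$, apply $*$ to all three, or add to them multiples of $(1,1,1)$ with total zero.

When $\mu_3=\nu_3=0$, we put $\mu_0=\infty$, $\lambda_4=-\infty$ and
\[
\sigma^0_j=\min(\lambda_j,\mu_{j-1}),\qquad
h_j=\sigma^0_j-\max(\mu_j,\lambda_{j+1}),\qquad
m=|\sigma^0|-|\mu|-\nu_1 .
\]

\begin{lemma}\label{le:reduce}
By these operations we can arrange that $\mu_3=\nu_3=0$ and $h_1,h_2,h_3\geq m$.
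\end{lemma}

\begin{proof}
Consider the following 18 linear forms: the six differences of consecutive entries of $\mu$, $\nu$ and $\pi$; the sums $\mu_i+\nu_j+\pi_l$ with $i+j+l=5$; and the sums $-(\mu_i+\nu_j+\pi_l)$ with $i+j+l=7$. The operations permute these forms with three orbits. They are represented by a difference, by the indices $(3,1,3)$ and by the indices $(2,2,1)$.

When $\mu_3=\nu_3=0$, expanding the minima gives
\[
m=\min\bigl(\nu_2-\nu_3,\ -(\mu_3+\nu_1+\pi_3),\ \mu_2+\nu_2+\pi_1,\ \mu_1+\nu_2+\pi_2\bigr).
\]
This list meets every orbit, so we can arrange that $m$ is the least of the 18 forms. Each $h_j$ equals one of $\lambda_j-\mu_j$, $\lambda_j-\lambda_{j+1}$, $\mu_{j-1}-\mu_j$ or $\mu_1-\lambda_3$. As $\nu_3=0$, all of these are among the 18 forms.
\end{proof}

\subsection{The series}

Let $m\geq0$ and $\delta=m+k$. Given six numbers $R_1,R_2,R_3,L_1,L_2,L_3$ and $n\in\mathbb Z_{\geq0}^3$ with $|n|\leq m$, write $X_j=R_j-n_j$. Define a weight by $w(0)=1$ and
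\begin{equation}\label{eq:w}
\frac{w(n+e_i)}{w(n)}=\frac{\prod_{j=1}^3\rho(X_i-R_j)\rho(X_i-L_j)}{\prod_{j\neq i}\rho(X_i-X_j)\rho(X_i-X_j+k)}.
\end{equation}
The proof of the next proposition shows that this is consistent at a Zariski dense set of points, and hence identically. Put
\begin{equation}\label{eq:S}
S_m=\Lambda_{h,m}\Bigl(\sum_{|n|\leq m}w(n)Y^{|n|}\Bigr),\qquad h=\sum_{j=1}^3(R_j-L_j-k)-2m .
\end{equation}
This is a rational function which is symmetric in the $R_j$ and symmetric in the $L_j$. It depends only on the five differences
\[
R_1-L_1,\quad L_1-R_2,\quad R_2-L_2,\quad L_2-R_3,\quad R_3-L_3,
\]
and we list them, in this order, as the arguments of $S_m$. Below, $b_\lambda>0$ and $\psi_{\lambda/\mu}>0$ are the usual normalization and branching coefficients of \cite[VI.6]{Mac}.

\begin{proposition}\label{pro:series}
Let $\mu_3=\nu_3=0$ and $h_1,h_2,h_3\geq m$. If $m<0$, then $f^\lambda_{\mu\nu}=0$. If $m\geq0$, then
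\begin{equation}\label{eq:fS}
\frac{b_\mu b_\nu}{b_\lambda}f^\lambda_{\mu\nu}=\psi_{\sigma^0/\mu}\psi_{\lambda/\sigma^0}\;S_m(\delta+a',\,a,\,\delta+z,\,c,\,\delta+c'),
\end{equation}
where $a'=h_1-m$, $z=h_2-m$, $c'=h_3-m$, $a=|\mu_1-\lambda_2|$ and $c=|\mu_2-\lambda_3|$ are non-negative integers.
\end{proposition}

\begin{proof}
We may assume that $\lambda$ is a partition, as otherwise $f^\lambda_{\mu\nu}=0$ and $m\leq h_3<0$. By \cite[VI.7]{Mac},
\begin{equation}\label{eq:skew}
\sum_\kappa\frac{b_\mu b_\kappa}{b_\lambda}f^\lambda_{\mu\kappa}P_\kappa(x_1,x_2)
=\sum_\sigma\psi_{\sigma/\mu}\psi_{\lambda/\sigma}\,x_1^{|\sigma|-|\mu|}x_2^{|\lambda|-|\sigma|},
\end{equation}
where $\sigma=\sigma^0-n$ with $0\leq n_j\leq h_j$. The degree in $x_1$ is at most $\nu_1+m$, which gives the first claim.

Let $m\geq0$. The polynomial (\ref{eq:skew}) is symmetric, so its lowest degree in $x_1$ is $\nu_2-m$. Hence $\sum_j h_j=\nu_1-\nu_2+2m$. Divide (\ref{eq:skew}) by $x_1^{\nu_1+m}x_2^{\nu_2-m}$ and put $Y=x_2/x_1$. The coefficient of $P_\nu$ is then extracted by $\Lambda_{h,m}$ with $h=\nu_1-\nu_2$.

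It remains to identify the weight. Let $G(x)=(q^{x+1};q)_\infty/(q^{x+k};q)_\infty$, or $G(x)=\Gamma(x+k)/\Gamma(x+1)$ if $\hbar=0$. Then $G(x+1)/G(x)=q^{(k-1)/2}[x+k]/[x+1]$, and by \cite[VI.6, Example 2]{Mac},
\begin{equation}\label{eq:psi}
\psi_{\lambda/\sigma}=\prod_{1\leq i\leq j\leq3}
\frac{G(\lambda_i-\sigma_j+k(j-i))\,G(\sigma_i-\lambda_{j+1}+k(j-i))}{G(\sigma_i-\sigma_j+k(j-i))\,G(\lambda_i-\lambda_{j+1}+k(j-i))}.
\end{equation}
In this formula fourth parts are read as $0$. Put
\[
X_j=\sigma_j-kj,\qquad R_j=\sigma_j^0-kj,\qquad L_j=R_j-h_j-k.
\]
The six points $R_j,L_j$ are the numbers $\lambda_i-ki$ and $\mu_i-k(i+1)$, and their differences are those in (\ref{eq:fS}). Up to a factor independent of $\sigma$, formula (\ref{eq:psi}) gives
\[
\psi_{\sigma/\mu}\psi_{\lambda/\sigma}\propto
\frac{\prod_i\prod_{Z\geq X_i}G(Z-X_i)\prod_{Z<X_i}G(X_i-Z-k)}{\prod_{i<j}G(X_i-X_j)G(X_i-X_j-k)},
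\]
where $Z$ runs over the six points. Lowering $X_i$ by one multiplies this expression by the right side of (\ref{eq:w}), as the powers of $q$ cancel.
\end{proof}

\subsection{A transformation formula}

Let $g(x)=[x+k]_m/[x+1]_m$. Note that $g(x)>0$ for $x\geq0$, and that $g(-\delta-x)=1/g(x)$.

\begin{proposition}\label{pro:trans}
As rational functions of $a,a',c,c',z$,
\begin{multline}\label{eq:trans}
S_m(\delta+a',a,\delta+z,c,\delta+c')=\frac{g(\delta+a+z+c)}{g(z)\,g(a')\,g(\delta+z+c+c')}\\
\times S_m(2\delta+a+z+c,\ a',\ -c,\ \delta+z+c+c',\ -z).
\end{multline}
\end{proposition}

\begin{proof}
For non-negative integers $a,a',c,c',z$, take
\begin{gather*}
\lambda_3=c+c'+m,\qquad\lambda_2=\lambda_3+z+m,\qquad\lambda_1=\lambda_2+a+a'+m,\\
\mu=(\lambda_2+a,\,c'+m,\,0),\qquad\nu=(\lambda_2+a',\,c+m,\,0).
\end{gather*}
Proposition \ref{pro:series} applies with these values of $m,a,a',c,c',z$, and $\sigma^0=(\lambda_1,\lambda_2,\mu_2)$. By (\ref{eq:psi}),
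\[
\psi_{\sigma^0/\mu}\psi_{\lambda/\sigma^0}=\frac{G(a)G(a'+m)G(c)G(c'+m)}{G(0)^2G(\lambda_1-\lambda_2)G(\lambda_3)}.
\]
Exchanging $\mu$ and $\nu$ exchanges $(a,c)$ and $(a',c')$, and it fixes the left side of (\ref{eq:fS}). Therefore
\begin{equation}\label{eq:comm}
g(a')g(c')S_m(\delta+a',a,\delta+z,c,\delta+c')=g(a)g(c)S_m(\delta+a,a',\delta+z,c',\delta+c),
\end{equation}
and by rationality this holds identically.

Now exchange $R_2$ and $R_3$. The left side of (\ref{eq:trans}) becomes
\[
S_m(\delta+a',\ \delta+a+z+c,\ -c,\ -\delta-z,\ 2\delta+z+c+c').
\]
Apply (\ref{eq:comm}) to it, with $(a,a',c,c',z)$ replaced by $(\delta+a+z+c,\,a',\,-\delta-z,\,\delta+z+c+c',\,-\delta-c)$.
\end{proof}

The use of a symmetry of Macdonald theory to produce a hypergeometric transformation is in the spirit of Kajihara \cite{Ka}.

\subsection{Segments}

A \emph{segment} is a set $\{n^0+re_i:0\leq r\leq m'\}$ with $m'=m-|n^0|\geq0$. By (\ref{eq:Lambda}), its contribution to $S_m$ is
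\begin{equation}\label{eq:seg}
w(n^0)\,\Lambda_{h,m'}\Bigl(\sum_{r=0}^{m'}\frac{w(n^0+re_i)}{w(n^0)}Y^r\Bigr).
\end{equation}
We write $H'=h+2m'$. A segment with $m'=0$ contributes $w(n^0)$.

\section{The case $k\leq1$}\label{se:small}

\begin{lemma}\label{le:mono}
Let $0<k\leq1$, $h\geq0$ and $m\geq1$. If $F(0)\leq F(1)\leq\dots\leq F(m)$, then $\Lambda_{h,m}\bigl(\sum_rp_{h+2m,r}F(r)Y^r\bigr)\geq0$.
\end{lemma}

\begin{proof}
Put $u_j=\Lambda_{h,j}(1)$. Formula (\ref{eq:rogers}) with $k'=0$ and $H=h+2j$ shows that $u_j$ has the sign of $[-k]_j$. So $u_j\leq0$ for $j\geq1$. By (\ref{eq:Lambda}), the quantity in question equals
\[
\sum_{j=1}^mu_j\,p_{h+2m,m-j}\,\bigl(F(m-j)-F(m)\bigr),
\]
and every term is non-negative.
\end{proof}

\begin{proposition}\label{pro:small}
If $0<k\leq1$, the sum $S_m$ in (\ref{eq:fS}) is strictly positive.
\end{proposition}

\begin{proof}
Here $R_1>L_1\geq R_2>L_2\geq R_3>L_3$ and $R_j-L_j=h_j+k$ with $h_j\geq m$. All weights are positive, and $h\geq0$.

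We cover the points with $2n_3\leq h_3$ by segments in the direction $e_1$, and the remaining points by segments in the direction $e_3$. The point $(0,m,0)$ is a segment by itself and contributes a positive amount. On any segment with $m'\geq1$, write
\[
w(n^0+re_i)=w(n^0)\,p_{H',r}\,F(r).
\]
By Lemma \ref{le:mono}, it suffices to prove that $F(r+1)\geq F(r)$ for $r<m'$.

\emph{Direction $e_1$.} Here $n^0=(0,n_2,n_3)$. Put $s_j=h_j-2n_j$ for $j=2,3$. Then $s_3\geq0$, and $s_2+s_3\geq0$ because $n_2+n_3\leq m$. The function
\[
-(\log\rho)'(x)=\frac{[1-k]}{[x-k][x-1]}
\]
is non-negative and non-increasing for $x>1$. For $s\geq0$, let $I(x,s)$ be its integral over $[x,x+s]$, which is non-increasing in $x$.

With $X_1=R_1-r$, put $A=X_1-L_1$ and $x_j=X_1-R_j$. Then $k+1\leq A\leq x_2$ and $x_3\geq x_2+h_2$. Moreover $H'+k-r=A+s_2+s_3$. From (\ref{eq:p}) and (\ref{eq:w}),
\[
\log\frac{F(r+1)}{F(r)}=I(A,s_2+s_3)+\sum_{j=2,3}\bigl(I(x_j,n_j)-I(x_j+n_j+k,\,h_j-n_j)\bigr).
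\]
The $j$th summand is at least $-I(x_j,s_j)$ if $s_j\geq0$, and at least $I(x_j,-s_j)$ if $s_j<0$. If $s_2\geq0$, the total is non-negative because
\[
I(A,s_2+s_3)=I(A,s_2)+I(A+s_2,s_3)\geq I(x_2,s_2)+I(x_3,s_3).
\]
If $s_2<0$, it is non-negative because
\[
I(x_3,s_3)=I(x_3,-s_2)+I(x_3-s_2,s_2+s_3)\leq I(x_2,-s_2)+I(A,s_2+s_3).
\]

\emph{Direction $e_3$.} Here $n^0=(n_1,n_2,l)$ with $l=\lfloor h_3/2\rfloor+1$. Consider the step that starts at $n_3=l+r$. Since $n_3\leq m-1\leq2l-2$, we have $n_3\geq2r+2$.

For $y\geq0$ we have $\rho(-y)=Ce^{-\theta(y)}$, where $C$ is a constant and
\[
\theta(y)=\int_k^1\frac{2\hbar\,ds}{e^{2\hbar(y+s)}-1}.
\]
When $\hbar=0$ the integrand is $1/(y+s)$. The function $\theta$ is non-negative and non-increasing. Since $e^{2v}-1\geq2(e^v-1)$, it satisfies $2\theta(2r+2)\leq\theta(r)$. Now
\[
\log\frac{F(r+1)}{F(r)}=\theta(r)-\theta(n_3)-T+\log\frac{\rho(h_3+k-n_3)}{\rho(H'+k-r)},
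\]
where
\[
T=\sum_{j=1,2}\bigl(\theta(R_j-X_3)+\theta(L_j-X_3)-\theta(X_j-X_3)-\theta(X_j-k-X_3)\bigr).
\]
The inequalities $R_j\geq X_j$ and $L_1\geq X_2-k$ give $T\leq\theta(L_2-X_3)\leq\theta(n_3)$. So the first three terms have a non-negative sum. Finally,
\[
(H'-r)-(h_3-n_3)=h_1+h_2-2n_1-2n_2-l\geq0,
\]
and $\rho$ is non-increasing on $(1,\infty)$. Hence the last term is non-negative as well.
\end{proof}

\section{The case $k>1$}\label{se:large}

For $k>1$ the numbers $u_j$ change sign, and monotonicity is no longer enough. We need two other criteria for the sign of $\Lambda_{h,m}$. They must allow $-k\leq h<0$, since such values occur after the transformation (\ref{eq:trans}).

\subsection{Two positivity criteria}

\begin{lemma}\label{le:shift}
Let $k>1$, $h\geq-k$ and $K\geq h+2m$. Then $\Lambda_{h,m}(p_K)\geq0$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Let $m\geq1$, put $H=h+2m$, and work modulo $Y^{m+1}$. Define an operator on series $s=\sum s_nY^n$ by
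\[
(Ds)_n=[n][H+k-n]s_n-[n-1+k][H+1-n]s_{n-1}.
\]
From (\ref{eq:p}) and (\ref{eq:sinh}) we obtain
\[
D(Y^jp_{H-2j})=[j][H+k-j](1-Y)Y^jp_{H-2j}
\]
and
\[
Dp_K=[K-H][K+k](p_{K+1}-p_K).
\]
In the second identity, the coefficient of $Y^n$ on either side is
\[
[K-H][k-1][n-1+k]\,p_{K,n-1}/[K+k-n].
\]
Iterating (\ref{eq:three}) gives $p_{K+1}-p_K=\sum_{i\geq1}\omega_{K-i+1}Y^ip_{K-i}$.

The first identity says that $(1-Y)^{-1}D$ is diagonal in the basis that defines $\Lambda_{h,m}$. Applying $\Lambda_{h,m}$ to $(1-Y)^{-1}Dp_K$, we therefore find
\[
[m][H+k-m]\,\Lambda_{h,m}(p_K)=[K-H][K+k]\sum_{1\leq i\leq l\leq m}\omega_{K-i+1}\,\Lambda_{h,m-l}(p_{K-i}).
\]
Since $K+k\geq H+k\geq2m$, the factor on the left and all the $\omega_{K-i+1}$ are positive. Since $K-i\geq h+2(m-l)$, the right side is non-negative by induction.
\end{proof}

Call a sequence $F(0),\dots,F(m)$ \emph{absolutely monotone} if all its forward differences $\Delta^jF(0)$, $0\leq j\leq m$, are non-negative. Equivalently, it is a non-negative combination of the sequences $r\mapsto\binom rj$. This class is closed under sums, products and limits, and hence under exponentiation.

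\begin{lemma}\label{le:abs}
Let $k>1$, $h\geq-k$ and $K\geq h+2m$. Suppose that either $K\geq2m$, or $K$ is an integer with $K\geq m$. If $F$ is absolutely monotone, then $\Lambda_{h,m}\bigl(\sum_rp_{K,r}F(r)Y^r\bigr)\geq0$.
\end{lemma}

\begin{proof}
Let $M=\min(m,\lfloor K/2\rfloor)$. The function
\[
U(r)=[r][K-r]=[K/2]^2-[K/2-r]^2
\]
increases on $0\leq r\leq K/2$. Its inverse satisfies
\[
\frac{dr}{dU}=\tfrac12\,v^{-1/2}(1+\hbar^2v)^{-1/2},\qquad v=[K/2]^2-U,
\]
so all derivatives of $r$ with respect to $U$ are positive. Hence $r$ has non-negative divided differences at the nodes $U(0),\dots,U(M)$.

By the Leibniz rule and induction on $j$, the sequence $r(r-1)\cdots(r-j+1)$ has non-negative Newton coefficients at these nodes. In the induction step the coefficients of order less than $j$ vanish, so the new factor $r-j$ is only evaluated at nodes with $r\geq j$.

As $U(r)-U(i)=[r-i][K-r-i]$, it follows that $F(r)=\tilde F(r)$ for $r\leq M$, where
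\[
\tilde F(r)=\sum_{j=0}^Mc_j\prod_{i=0}^{j-1}[r-i][K-r-i],\qquad c_j\geq0 .
\]
Comparing ratios of consecutive coefficients, we see that
\[
\sum_rp_{K,r}Y^r\prod_{i=0}^{j-1}[r-i][K-r-i]
\]
is a positive multiple of $Y^jp^{(k+j)}_{K-2j}$. Under either assumption on $K$, formula (\ref{eq:rogers}) writes this series, modulo $Y^{m+1}$, as a non-negative combination of the $Y^lp_{K-2l}$ with $l\leq M$. By Lemma \ref{le:shift}, $\Lambda_{h,m}$ is non-negative on each of them.

It remains to treat $\sum_{M<r\leq m}p_{K,r}(F(r)-\tilde F(r))Y^r$. This sum is empty unless $K$ is an integer, and then $K/2<r\leq K$. For such $r$ we have $p_{K,r}>0$ and $\tilde F(r)=F(K-r)\leq F(r)$. Moreover $h+2(m-r)<0$, so Lemma \ref{le:shift} gives $\Lambda_{h,m}(Y^r)=\Lambda_{h,m-r}(p_0)\geq0$.
\end{proof}

\subsection{The transformed series}

\begin{proposition}\label{pro:large}
If $k>1$, the sum $S_m$ in (\ref{eq:fS}) is strictly positive.
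\end{proposition}

\begin{proof}
The prefactor in (\ref{eq:trans}) is positive, so we consider the series on its right side. From now on $R_j$, $L_j$, $h$ and $w$ refer to that series. We have $h=a-k$ with $a\in\mathbb Z_{\geq0}$. After exchanging $L_1$ and $L_2$ if necessary,
\begin{equation}\label{eq:order}
A:=R_1-L_1\geq2\delta,\qquad L_1\geq L_2\geq R_2,\qquad R_2-L_3\geq\delta,\qquad L_3\geq R_3 .
\end{equation}
For $|n|<m$, these inequalities put every argument of $\rho$ in (\ref{eq:w}) in $(-\infty,0]\cup[k+1,\infty)$. So all weights are finite and positive, and (\ref{eq:trans}) may be evaluated at our parameters.

We use the segments in the direction $e_1$, with $n^0=(0,n_2,n_3)$. Those with $m'=0$ contribute positive amounts. Fix one with $m'\geq1$, and put
\[
K=\begin{cases}H'&\text{if }h\geq0,\\ \max(\lceil H'\rceil,m')&\text{if }h<0,\end{cases}\qquad B=K+k .
\]
Write $w(n^0+re_1)=w(n^0)\,p_{K,r}\,F(r)$. By Lemma \ref{le:abs}, it suffices to show that $\log F$ is absolutely monotone on $\{0,\dots,m'\}$.

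For $j=2,3$, consider the two intervals
\[
[R_1-L_j,\ R_1-X_j+k],\qquad[R_1-R_j,\ R_1-X_j].
\]
Their total length is $\ell_j=L_j-R_j+2n_j+k\geq k$. By (\ref{eq:order}), they lie to the right of $A$ for $j=2$, and to the right of $A+\delta$ for $j=3$. Let $\chi$ be the sum of the indicator functions of these four intervals. From (\ref{eq:S}) we have
\begin{equation}\label{eq:length}
A-\ell_2-\ell_3=H'+k\geq0 .
\end{equation}
In particular $B\leq A$ when $h\geq0$. When $h<0$ we have $B\leq2m'+k\leq2\delta\leq A$.

Let $\gamma=(\log\rho)'=[k-1]/([x-k][x-1])$. By (\ref{eq:p}) and (\ref{eq:w}), for $r<m'$,
\[
\log\frac{F(r+1)}{F(r)}=\int_B^A\gamma(x-r)\,dx-\int\gamma(x-r)\chi(x)\,dx .
\]
All arguments of $\gamma$ exceed $k$, because $K\geq m'$. For $x>k$ we have $\gamma(x)=\int e^{-x\xi}d\sigma(\xi)$ with a positive measure $\sigma$. Indeed, $d\sigma$ is $e^{k\xi}-e^\xi$ times $2\hbar\sum_{l\geq1}\delta_{2\hbar l}$, or times $d\xi$ on $(0,\infty)$ when $\hbar=0$. Hence, for $0\leq j<m'$,
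\[
\Delta^{j+1}\log F(0)=\int_B^A\gamma_j\,dx-\int\gamma_j\chi\,dx,\qquad
\gamma_j(x)=\int e^{-x\xi}(e^\xi-1)^jd\sigma(\xi).
\]

The ratio $\gamma_j/\gamma$ is non-increasing, since its derivative is minus the covariance of two non-decreasing functions of $\xi$. Also $x^2\gamma(x)$ is decreasing, since $x/[x-s]$ is decreasing on $x>s$ for each $s>0$. So $x^2\gamma_j(x)$ is decreasing. Comparing it with its value at $A$, we see that it is enough to prove $\int_B^Ax^{-2}dx\geq\int x^{-2}\chi\,dx$. This in turn follows from
\begin{equation}\label{eq:final}
\frac{A-B}{AB}\geq\frac{\ell_2}{A^2}+\frac{\ell_3}{(A+\delta)^2},
\end{equation}
which we check in three cases, using (\ref{eq:length}).
\begin{enumerate}
\item If $K=H'$, then $A-B=\ell_2+\ell_3$, and (\ref{eq:final}) follows from $B\leq A$.
\item If $K=m'$, then $B\leq\delta\leq A/2$. The left side is at least $1/A$, and $1/A\geq(\ell_2+\ell_3)/A^2$.
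\item If $h<0$ and $K=\lceil H'\rceil$, then $K-H'=k-\lfloor k\rfloor\leq k/2\leq\ell_3/2$, because $H'+k$ is an integer. Thus $A-B\geq\ell_2+\ell_3/2$. Now (\ref{eq:final}) follows from $B\leq A$ and $(A+\delta)^2\geq4A\delta\geq2AB$.
\end{enumerate}
Since $\log F(0)=0$, the sequence $\log F$ is absolutely monotone, and the proposition follows.
\end{proof}

\section{Proof of the main results}\label{se:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\lambda$ has at most three rows. The coefficients vanish unless $\mu,\nu\subset\lambda$ and $|\lambda|=|\mu|+|\nu|$, so we may work in three variables.

Apply Lemma \ref{le:reduce}. By Propositions \ref{pro:series}, \ref{pro:small} and \ref{pro:large}, the coefficient $f^\lambda_{\mu\nu}$ is zero if $m<0$ and strictly positive if $m\geq0$, for all $\hbar\geq0$ and $k>0$. The integer $m$ does not depend on $\hbar$ or $k$. Taking $k=1$ shows that $m\geq0$ exactly when $c^\lambda_{\mu\nu}\neq0$.

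The case of three columns follows from the duality
\[
f^\lambda_{\mu\nu}(q,t)=f^{\lambda'}_{\mu'\nu'}(t,q)\,\frac{b_\lambda(q,t)}{b_\mu(q,t)b_\nu(q,t)}
\]
of \cite[VI.7]{Mac} and its Jack limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:beta}]
We use the limit transitions described in \cite{GM}. Put $\hat P_\lambda=P_\lambda/P_\lambda(t^2,t,1)$. By Theorem \ref{thm:main}, $\hat P_\mu\hat P_\nu=\sum_\lambda\pi_\lambda\hat P_\lambda$ for a probability distribution $\pi$. It is supported on $\mu_3+\nu_3\leq\lambda_i\leq\mu_1+\nu_1$.

Write $u_\lambda=(q^{\lambda_1}t^2,q^{\lambda_2}t,q^{\lambda_3})$. The symmetry $\hat P_\lambda(u_\kappa)=\hat P_\kappa(u_\lambda)$ of \cite[VI.6]{Mac} gives
\[
\hat P_\kappa(u_\mu)\hat P_\kappa(u_\nu)=\sum_\lambda\pi_\lambda\hat P_\kappa(u_\lambda).
\]
Let $q\to1$ with $k=\beta/2$, in such a way that $u_\mu$ and $u_\nu$ tend to $x$ and $y$ up to order. The laws of $u_\lambda$ stay in a compact set, and any weak limit of them serves as $\pi_{x,y}$.

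The second formula follows in the same way from the Jack case of Theorem \ref{thm:main}. Here one uses the limit $\hat J_\lambda(e^{\varepsilon z})\to B_a(z)$ as $\varepsilon\to0$ and $\varepsilon\lambda\to a$ \cite[Section 4]{OO}.
\end{proof}

\end{document}
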